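\documentclass{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\CCE}{CC^{EPIC}}
\newcommand{\CCD}{CC^{DSIC}}

\title{Tight and Robust Communication Separations\\ between Notions of Selfishness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We compare the communication needed to (a) compute a social choice function, (b) implement it with ex-post incentive compatibility (EPIC), and (c) implement it with dominant-strategy incentive compatibility (DSIC). Rubinstein, Saxena, Thomas, Weinberg and Zhao showed that each quantity can be exponential in the previous one. We determine the worst-case rates.

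A function computable with $c$ bits may need $(1+o(1))2^{c-1}$ bits for an EPIC implementation, and never needs more. A function with a $c$-bit EPIC implementation may need $\Theta(2^c)$ bits for a DSIC implementation, where the previous example needed $\Theta(2^{c/2})$. This second lower bound holds for two players, and against randomized mechanisms that are DSIC only in expectation and err with any fixed probability below $1/2$. The same method applies to $m$-item auctions with one additive bidder and one matroid rank bidder. There an EPIC mechanism maximizes welfare with $O(m)$ bits, but beating a $30/31$-approximation by a constant requires $2^{\Omega(m)}$ bits of any mechanism that is DSIC in expectation.
\end{abstract}

\section{Introduction}

Suppose that each of $n$ players privately knows a type $t_i$, and a planner wants to select the outcome $f(t_1,\ldots,t_n)$. With obedient players, the number of bits this takes is the communication complexity $CC(f)$. With selfish players, the planner must also compute transfers that make obedience worthwhile. In an \emph{ex-post incentive compatible} (EPIC) mechanism, obedience is a best response whenever the other players are obedient. In a \emph{dominant-strategy incentive compatible} (DSIC) mechanism, it is a best response to arbitrary behavior. Write $\CCE(f)$ and $\CCD(f)$ for the corresponding communication costs. Every implementable $f$ satisfies
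\begin{equation}\label{eq:chain}
CC(f)\le \CCE(f)\le \CCD(f)\le 2^{CC(f)}-1,
\end{equation}
where the last bound comes from an argument of Fadel and Segal~\cite{FS09}.

Rubinstein, Saxena, Thomas, Weinberg and Zhao~\cite{RSTWZ21} proved that each of the first two inequalities can hide an exponential gap. Their examples have $\CCE=\Theta(2^{CC})$ and $\CCD=\Theta(2^{\CCE/2})$, and their lower bounds concern deterministic mechanisms that make no errors. We ask: \emph{how large can the two gaps be, and does the cost of dominant strategies survive randomization?}

For the first gap we find the leading constant. The bound $2^c-1$ is too large by a factor of two.

\begin{theorem*}[See Theorem~\ref{thm:epic}]
For $c\ge2$, the largest value of $\CCE(f)$ over implementable $f$ with $CC(f)\le c$ lies between $2^{c-1}+1$ and $2^{c-1}+c-1$.
\end{theorem*}

For the second gap we find the order of growth, and show that randomization does not reduce it.

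\begin{theorem*}[See Theorem~\ref{thm:dsic}]
The largest value of $\CCD(f)$ over $f$ with $\CCE(f)\le c$ is $\Theta(2^c)$. The lower bound holds for two players with utilities in $\{0,1\}$. It applies to the expected communication of randomized mechanisms that are DSIC in expectation and err with any fixed probability below $1/2$.
\end{theorem*}

It follows that \eqref{eq:chain} is, up to constant factors, the only relation among the three measures (Corollary~\ref{cor:range}). The method also works in a standard auction domain.

\begin{theorem*}[See Theorem~\ref{thm:auction}]
Fix $\eps<1/31$. In an $m$-item auction with one additive bidder and one matroid rank bidder, every $(1-\eps)$-approximation to the welfare that is DSIC in expectation uses $2^{\Omega(m)}$ bits.
\end{theorem*}

Both valuation classes are gross substitutes, for which EPIC mechanisms maximize welfare exactly with polynomial communication~\cite{NS06}.

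\subsection{Context and Related Work}

Fadel and Segal~\cite{FS09} introduced these measures and asked whether their bound $\CCE(f)\le 2^{CC(f)}-1$ is tight. Babaioff, Blumrosen and Schapira~\cite{BBS13} obtained a gap linear in the number of players. Exponential gaps were found independently in~\cite{RSTWZ21} and by Dobzinski and Ron~\cite{DR21}. The latter also showed that in single-parameter and convex domains, truthfulness in expectation costs only $\mathrm{poly}(n,CC(f))$ bits. So randomization can remove the first gap, and one might have hoped the same of the second.

The second gap was first established in~\cite{RSTWZ21}. Dobzinski, Ron and Vondr\'ak~\cite{DRV22} extended it to exact welfare maximization in multi-unit and gross substitutes auctions, for deterministic normalized mechanisms. They raised the power of randomized dominant-strategy mechanisms, including those truthful in expectation, as an open direction.

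The closest result to our third theorem is due to Qiu~\cite{Qiu26}. Alongside strong lower bounds for deterministic mechanisms with many bidders, that paper shows that a $0.9999$-approximation for two weighted matroid rank bidders needs exponential communication. The mechanism is assumed to be a distribution over deterministic DSIC mechanisms, to be individually rational, and to charge nonnegative payments. Theorem~\ref{thm:auction} improves the ratio to any constant above $30/31\approx0.968$, on a smaller domain. It requires dominance only in expectation and assumes nothing about payments. We know of no earlier communication separation between EPIC and DSIC in expectation.

We reuse three ideas from~\cite{RSTWZ21}: pinning down transfers with types on the verge of indifference, neutralizing transfers with types that value nothing, and refuting dominance with a ``crazy'' strategy that reacts to what the opponent has revealed. Hiding exponentially many bits in the ranks of a matroid is an idea of Balcan and Harvey~\cite{BH18}. Our main new tool is Lemma~\ref{lem:twofaced}, which builds crazy strategies against randomized mechanisms from small-set expansion.

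\subsection{Summary and Roadmap}

Section~\ref{sec:epic} treats the first gap. Section~\ref{sec:dsic} treats the second, the auction, and the joint range of the three measures. We do not close the additive gap of $c-2$ in the first theorem, whose lower bound uses $2^{c-1}+1$ players. We also do not determine the leading constant in the second theorem or the best ratio in the third.

\section{Preliminaries}

We follow the model of~\cite{RSTWZ21}. There is a set $Y$ of outcomes. A player of type $t$ who receives transfer $p$ at outcome $y$ has utility $u_t(y)+p$. Transfer functions $(p_i)$ \emph{incentivize} $f$ if
\[
u_{t_i}(f(t_i,t_{-i}))+p_i(t_i,t_{-i})\ \ge\ u_{t_i}(f(t_i',t_{-i}))+p_i(t_i',t_{-i})
\]
for all $i,t_i,t_i',t_{-i}$, and $f$ is \emph{implementable} if such transfers exist. Transfers may be arbitrary real numbers.

A \emph{mechanism} is a finite extensive form game with perfect recall, together with a \emph{truthful} pure strategy for each type. Each leaf is labeled with an outcome and transfers. The game may hide information from the players. A move with $k$ options costs $\lceil\log_2k\rceil$ bits, and the \emph{cost} of the mechanism is the largest total along a path. The mechanism is \emph{EPIC} if the truthful strategy of each type is a best response to all truthful strategies of the others. It is \emph{DSIC} if it is a best response to all strategies of the others.

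\begin{definition}
$CC(f)$ is the least cost of a mechanism computing $f$. $\CCE(f)$ is the least cost of computing $f$ together with some transfers that incentivize it. $\CCD(f)$ is the least cost of a DSIC mechanism computing $f$.
\end{definition}

A \emph{randomized} mechanism also has chance moves, which are free and may be hidden from the players. It is \emph{$\delta$-DSIC} if, whatever the others play, no type can raise her expected utility by more than $\delta$ by deviating. The case $\delta=0$ is \emph{DSIC in expectation}, and it includes distributions over deterministic DSIC mechanisms. The mechanism computes $f$ with \emph{error} $\eps$ if truthful play at every profile $t$ yields $f(t)$ with probability at least $1-\eps$. Its \emph{expected cost} is the maximum over profiles of the expected number of bits sent under truthful play.

With two players, Alice and Bob, let $D(v,s)$ be the distribution of the outcome when Alice plays truthfully for type $v$ and Bob plays a possibly randomized strategy $s$. We write $\|\cdot\|$ for total variation distance. The following form of weak monotonicity is the only use we make of dominance.

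\begin{lemma}\label{lem:wmon}
In a $\delta$-DSIC mechanism, for all types $v,w$ of Alice and every strategy $s$ of Bob,
\[
\E_{D(v,s)}[u_v-u_w]\ \ge\ \E_{D(w,s)}[u_v-u_w]-2\delta .
\]
\end{lemma}
\begin{proof}
Against $s$, neither type gains more than $\delta$ by imitating the other. Add these two inequalities. The expected transfers cancel.
\end{proof}

\section{The Gap between \texorpdfstring{$CC(f)$ and $\CCE(f)$}{CC(f) and CC[EPIC](f)}}\label{sec:epic}

The upper bound rests on the fact that transfers need only account for unilateral deviations, which reach about half of a protocol tree at most. For the lower bound, we force a difference of two transfers to be a polynomial of full degree in the other players' bits.

\paragraph{Social choice environment.}
Let $c\ge2$ and $K=2^{c-1}$. The players are Alice and $K$ Bobs. Bob $j$ holds a bit $b_j$ and values every outcome at $0$. The outcomes are the pairs $(k,x)\in[K]\times\{0,1\}$, and $(k,x)$ is \emph{available} at $b$ if $b_k=x$. Put
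\[
p^*_k(b)=b_K\cdot(b_k\vee\cdots\vee b_{K-1})\quad(k<K),\qquad p^*_K(b)=0 .
\]
For each $k<K$ and $x\in\{0,1\}$, \emph{link} $(k,0)$ with $(k+1,x)$, and link $(k,1)$ with $(K,x)$. When both ends of a link of the first kind are available, $p_k^*=p^*_{k+1}$. For the second kind, $p_k^*-p_K^*=x$. Thus for linked outcomes $y=(k,x)$ and $y'=(k',x')$, taken in either order, $p^*_k-p^*_{k'}$ equals a constant $\Delta(y,y')\in\{-1,0,1\}$ whenever both are available.

Alice has a type $t_{y,y'}$ for each such ordered pair. It values $y$ at $1$, $y'$ at $1+\Delta(y,y')$, the outcome $(k,1-x)$ at $3$, and everything else at $0$. We call $k$ the \emph{index} of this type.

\paragraph{Social choice function.}
If Alice's type has index $k$, the outcome is $(k,b_k)$. Call this function $f_c$.

\begin{theorem}\label{thm:epic}
Let $c\ge2$. Every implementable $f$ with $CC(f)\le c$, for any number of players, satisfies
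\[
\CCE(f)\le 2^{c-1}+c-1 .
\]
The function $f_c$ is implementable, with $CC(f_c)=c$ and $\CCE(f_c)\ge2^{c-1}+1$.
\end{theorem}

We use one lemma for each direction. The first is the idea behind~\cite[Proposition 1]{FS09}.

\begin{lemma}\label{lem:menus}
Every implementable $f$ is incentivized by transfers $p$ such that $p_i(t)$ is determined by the outcome $f(t)$ and the map $f(\cdot,t_{-i})$.
\end{lemma}
\begin{proof}
Let $P$ incentivize $f$. For each map $\varphi$ of the form $f(\cdot,t_{-i})$, fix one profile $t^\varphi_{-i}$ that induces it. Set $p_i(t)=P_i(t_i,t^\varphi_{-i})$ for $\varphi=f(\cdot,t_{-i})$. The incentive constraints for $p_i$ at $t_{-i}$ are those for $P_i$ at $t^\varphi_{-i}$, so they hold. They also force two types of player $i$ with the same outcome to receive the same transfer.
\end{proof}

This gives the last inequality in \eqref{eq:chain}. Each player simultaneously reports the bit she would send at each of her nodes in an optimal protocol, and may only make reports that some type makes.

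\begin{lemma}\label{lem:pinned}
Paying Alice $p^*_k(b)$ when her index is $k$ incentivizes $f_c$. Under any transfers that incentivize $f_c$, Alice's transfer is a function $p_k(b)$ of her index and $b$, and $p_1-p_K=p_1^*$.
\end{lemma}
\begin{proof}
Consider $t_{y,y'}$ with $y=(k,x)$ and $y'=(k',x')$. A deviation can only produce an available outcome. If $b_k\ne x$, the truth gives at least $3$ and a deviation gives at most $2+1$. If $b_k=x$, the truth gives $1+p_k^*\ge1$. The outcome $y'$, if available, gives $1+\Delta(y,y')+p^*_{k'}=1+p_k^*$, and any other deviation gives at most $1$. This proves the first statement.

Now let $p$ incentivize $f_c$. Types with the same index get the same outcome, and hence the same transfer. If linked outcomes $y,y'$ are both available, the constraint for $t_{y,y'}$ gives $p_k-p_{k'}\ge\Delta(y,y')$, and the constraint for $t_{y',y}$ gives the reverse inequality. So $p_k-p_k^*=p_{k'}-p^*_{k'}$. At every $b$ and for every $k<K$, the outcome $(k,b_k)$ is linked to an available outcome of larger index. Following links from $1$ to $K$ gives $p_1-p_1^*=p_K$.
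\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:epic}]
\emph{Upper bound.} Take a binary protocol tree of depth at most $c$ for $f$, and run it. Suppose the $j$-th node on the resulting path belongs to player $i$. The child that was not taken roots a subtree of height at most $c-j$, which we explore as follows. At a node of player $i$, explore both children. At a node of another player, ask that player which bit she would send, and explore only that child.

Let $g(r)$ be the largest number of questions asked in a subtree of height at most $r$. Then $g(0)=0$ and $g(r)\le\max\{2g(r-1),\,g(r-1)+1\}$, so $g(r)\le2^{r-1}$ for $r\ge1$. The total cost is at most
\[
c+\sum_{r=1}^{c-1}2^{r-1}=2^{c-1}+c-1 .
\]
A run on $(t_i',t_{-i})$ either follows the original path or leaves it at a node of player $i$, after which it stays among the explored nodes. So the transcript determines every map $f(\cdot,t_{-i})$. By Lemma~\ref{lem:menus}, it determines incentivizing transfers.

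\emph{Lower bound.} To compute $f_c$, Alice sends $k$ and Bob $k$ sends his bit. All $2^c$ outcomes occur, so $CC(f_c)=c$.

Consider any protocol computing $f_c$ and incentivizing transfers $p$. As a real multilinear polynomial, $p_1^*=b_K\bigl(1-\prod_{j<K}(1-b_j)\bigr)$ has degree $K$. By Lemma~\ref{lem:pinned}, $p_k$ has degree $K$ for some $k\in\{1,K\}$. Fix a type of Alice with that index. We now use the standard degree bound for decision trees~\cite{NS94}. The function $p_k$ is a linear combination of the indicators of the leaves that this type can reach. The degree of such an indicator is at most the number of Bobs who send a bit on the way to the leaf. So on the way to one of these leaves, all $K$ Bobs send a bit. Alice sends one too, since otherwise types with other indices would reach the same leaf. The cost is therefore at least $K+1$.
\end{proof}

\paragraph{Discussion.}
The example uses only utilities in $\{0,1,2,3\}$ and transfers in $\{0,1\}$. The lower bound on worst-case cost also holds for randomized mechanisms that always output $f_c$ and are EPIC in expectation. Their expected transfers obey Lemma~\ref{lem:pinned} and are again linear combinations of leaf indicators.

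\section{The Gap between \texorpdfstring{$\CCE(f)$ and $\CCD(f)$}{CC[EPIC](f) and CC[DSIC](f)}}\label{sec:dsic}

\subsection{Building Up to the Construction}

This subsection is motivation only. To approach the bound $2^c$, it is natural to let Alice name one of $K=2^{c-1}$ indices and let Bob answer with the bit he holds there. If all $K$-bit strings are types of Bob, this gives no separation. Every strategy of Bob is then truthful for some type, so EPIC implies DSIC. The construction of~\cite{RSTWZ21} escapes by having Alice name \emph{two} indices. This doubles her message, and it accounts for the square root in their bound.

We keep a single index, and instead forbid some strings. Join two indices by an edge if no type of Bob holds a $1$ at both. A crazy Bob can still answer $1$ at whichever of the two he is asked about, and this will tempt Alice to lie.

The graph must be chosen with care. If it is complete, Bob has few types and can simply reveal his. If deleting a few vertices breaks it into small components, Bob can reveal those bits first, and Alice can then safely name her component. So we want a graph with many independent sets and no small separators: a bounded-degree expander.

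\subsection{Construction and Intuition}\label{sec:construction}

\paragraph{Social choice environment.}
Let $G$ be a $d$-regular bipartite graph on $V=L\sqcup R$, with $|V|=K=2^{c-1}$. The outcomes are $V\times\{0,1\}$. Bob's type is the indicator vector $b$ of an independent set of $G$, and he values every outcome at $0$. Alice's type is a vertex. A type $w\in R$ values every outcome at $0$. A type $v\in L$ has value $1$ for $(v,0)$, value $1$ for $(w,1)$ when $w$ is adjacent to $v$, and value $0$ otherwise.

\paragraph{Social choice function.}
Let $f_G(v,b)=(v,b_v)$. Zero transfers incentivize $f_G$. Indeed, let $v\in L$. If $b_v=0$, Alice gets her maximum value. If $b_v=1$, then $b_w=0$ for every neighbor $w$, and no report gives her positive value. Alice can send $v$ and Bob can answer with $b_v$, and all $2^c$ outcomes occur. Hence $CC(f_G)=\CCE(f_G)=c$.

\begin{theorem}\label{thm:dsic}
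Fix $\eps,\delta\ge0$ with $\eps+\delta<1/2$. For every sufficiently large $c$ there is a graph $G$ such that $\CCE(f_G)=c$, while every $\delta$-DSIC mechanism computing $f_G$ with error $\eps$ has expected cost $\Omega(2^c)$. The implied constant depends only on $\eps+\delta$.
\end{theorem}

Taking $\eps=\delta=0$ and using \eqref{eq:chain} gives $\CCD(f_G)=\Theta(2^c)$.

\paragraph{High level intuition.}
A cheap mechanism learns about few of Bob's bits, so its questions must point to a small set of vertices. In an expander, most edges at a small set leave it. So for a typical edge $vw$, Bob can tell whether he faces $v$ or $w$ before he has to give away $b_v$ or $b_w$. He can then act like a type with $b_v=1$ toward $v$, and like a type with $b_w=1$ toward $w$.

\subsection{Two-Faced Strategies}

Randomization creates two difficulties. The mechanism can extract Bob's bits gradually, and Bob's knowledge of Alice's type is only probabilistic. The lemma below handles both. It involves no incentives, and we will apply it twice.

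Fix a two-player game with chance moves, and a finite set $V=L\sqcup R$ of types of Alice with $|L|=|R|$. Let $\mu$ be a distribution on a finite set of \emph{seeds}, each of which determines a pure strategy of Bob. Let $\beta$ be the strategy that draws a seed from $\mu$ and follows it. For an event $E$, let $\beta^E$ do the same with $\mu$ conditioned on $E$.

\begin{definition}
A distribution $\nu$ on $L\times R$ with uniform marginals is \emph{$(\gamma,\eta)$-sparse} if every $W\subseteq V$ with $|W|\le\gamma|V|$ satisfies
\[
\Prb_{(v,w)\sim\nu}[v,w\in W]\le\eta\,|W|/|V| .
\]
\end{definition}

\begin{lemma}\label{lem:twofaced}
For every $\zeta\in(0,1)$ there is $\eta\in(0,1)$ such that for every $\gamma\in(0,1)$ there is $\alpha>0$ with the following property. Suppose that:
\begin{itemize}
\item $\nu$ is $(\gamma,\eta)$-sparse;
\item $(E_v)_{v\in V}$ are events with $\mu(E_v)\ge q>0$, which can be split into $\chi$ families, each mutually independent;
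\item against each $v\in V$, the strategy $\beta$ sends at most $C=\alpha q|V|/\chi$ bits in expectation.
\end{itemize}
Then Bob has strategies $(s_{vw})$ such that
\[
\E_{(v,w)\sim\nu}\Bigl[\,\|D(v,s_{vw})-D(v,\beta^{E_v})\|+\|D(w,s_{vw})-D(w,\beta^{E_w})\|\,\Bigr]\le\zeta .
\]
\end{lemma}

\begin{proof}
Set
\[
\xi=\frac{\zeta}{12},\qquad M=\frac{12}{\zeta},\qquad \eta=\frac{\zeta}{6(M+1)},\qquad \Gamma=\frac{6}{\gamma\zeta},\qquad \alpha=\frac{\zeta\xi^2}{6\Gamma}.
\]
Information is measured in nats.

By perfect recall, an information set $h$ of Bob determines his earlier information sets and his actions at them. Let $B(h)$ be the set of seeds that take those actions. When $\beta$ plays against any type of Alice, the seed given any node of $h$ has distribution $\mu(\cdot\mid B(h))$. Likewise, $\beta^E$ is equivalent to the behavioral strategy that, at each $h$, plays the action of a fresh seed from $\mu(\cdot\mid E\cap B(h))$. We use this behavioral form, and let it act arbitrarily when $\mu(E\cap B(h))=0$.

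Let $\iota_v(h)$ be the mutual information between $\one_{E_v}$ and the action at $h$, for a seed from $\mu(\cdot\mid B(h))$. Set it to $0$ if $\mu(B(h))=0$. Say that $v$ is \emph{exposed at $h$} if the sum of $\iota_v$ over $h$ and all earlier information sets exceeds $2\xi^2\mu(E_v)$. The sum includes $h$ itself, so Bob knows about an exposure before he makes the move that causes it.

Suppose that a play against $\beta$ is halted at a node $Z$, by a rule that depends only on the history. Given the current node, the moves of Alice and of chance are independent of the seed. The chain rule therefore gives
\begin{equation}\label{eq:chainrule}
I(\one_{E_v};Z)=\E\Bigl[\sum_{h\text{ at which Bob moves before }Z}\iota_v(h)\Bigr].
\end{equation}

\begin{claim}\label{cl:few}
When $\beta$ plays against any type in $V$, the expected fraction of $v\in V$ that are ever exposed is at most $\alpha/(2\xi^2)$.
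\end{claim}
\begin{proof}
Let $Z$ be the final leaf. By the chain rule, $I(\text{seed};Z)\le C$. Over a mutually independent family, the quantities $I(\one_{E_v};Z)$ sum to at most $I(\text{seed};Z)$. Hence $\sum_vI(\one_{E_v};Z)\le\chi C$. By \eqref{eq:chainrule} and Markov's inequality, $v$ is exposed with probability at most $I(\one_{E_v};Z)/(2\xi^2q)$. Now sum over $v$.
\end{proof}

Let $H_{vw}$ consist of the information sets at which $v$ or $w$ is exposed, while neither is exposed earlier. Let $P_v(h)$ be the probability that $v$ reaches $h$ against $\beta$. The strategy $s_{vw}$ follows $\beta$ until it reaches some $h\in H_{vw}$. From $h$ on, it follows $\beta^{E_v}$ if $P_v(h)\ge P_w(h)$, and $\beta^{E_w}$ otherwise. Perfect recall makes this a legal strategy. Define the \emph{overlap}
\[
O_{vw}=\sum_{h\in H_{vw}}\min\{P_v(h),P_w(h)\}.
\]

\begin{claim}\label{cl:splice}
$\|D(v,s_{vw})-D(v,\beta^{E_v})\|+\|D(w,s_{vw})-D(w,\beta^{E_w})\|\le2\xi+O_{vw}$.
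\end{claim}
\begin{proof}
Let $s^v$ follow $\beta$ until $H_{vw}$, and always follow $\beta^{E_v}$ from there. Let $v$ play against $\beta$. Let $Z$ be the node at which the play enters $H_{vw}$, or the final leaf if it never does. The type $v$ is not exposed before $Z$. By \eqref{eq:chainrule} and Pinsker's inequality,
\[
2\xi^2\mu(E_v)\ \ge\ I(\one_{E_v};Z)\ \ge\ 2\mu(E_v)\,\|\mathrm{Law}(Z\mid E_v)-\mathrm{Law}(Z)\|^2 .
\]
These two laws are the laws of $Z$ under $\beta^{E_v}$ and under $s^v$. The two strategies agree from $Z$ on, so $\|D(v,s^v)-D(v,\beta^{E_v})\|\le\xi$.

Next, $s_{vw}$ departs from $s^v$ only on reaching an $h\in H_{vw}$ with $P_v(h)<P_w(h)$. Against $v$, the probability of this is the sum of $P_v(h)$ over those $h$. The same argument for $w$ contributes $\xi$ plus the sum of $P_w(h)$ over the remaining $h\in H_{vw}$. These two sums add up to $O_{vw}$.
\end{proof}

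\begin{claim}\label{cl:overlap}
$\displaystyle \E_\nu[O_{vw}]\le\frac1{\gamma\Gamma}+\frac2M+\frac{\Gamma\alpha}{\xi^2}+\eta(M+1)$.
\end{claim}
\begin{proof}
Let a uniformly random type $\mathbf u\in V$ play against $\beta$. Let $h_j$ be the $j$-th information set of Bob that is reached, with $h_j=\bot$ if there is none. Put
\[
\rho_v(j)=|V|\cdot\Prb[\mathbf u=v\mid h_1,\ldots,h_j].
\]
Each $\rho_v$ is a nonnegative martingale with $\rho_v(0)=1$, and at every time the average of $\rho_v$ over $v\in V$ is $1$. By Doob's inequality, $\rho_v$ ever exceeds a level $x$ with probability at most $1/x$.

Let $g_{vw}(j)=\min\{\rho_v(j),\rho_w(j)\}$, with $g_{vw}(\infty)=0$. This is a nonnegative supermartingale. Let $\tau_{vw}$ be the time at which the play reaches $H_{vw}$, or $\infty$ if it never does. When $h_j=h$, Bayes' rule gives $\rho_v(j)=P_v(h)/\Prb[h\text{ is reached}]$. Therefore
\[
O_{vw}=\E[g_{vw}(\tau_{vw})].
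\]

Let $U_j$ be the set of $v$ for which $\rho_v$ has exceeded $\Gamma$ by time $j$. Let $\omega$ be the first time at which $|U_j|>\gamma|V|$, and let $\sigma_v$ be the first time at which $\rho_v>M\Gamma$. Put $\pi_{vw}=\min\{\tau_{vw},\sigma_v,\sigma_w,\omega\}$. By optional stopping, $O_{vw}\le\E[g_{vw}(\pi_{vw})]$. We average this over $\nu$ and split it into three cases.

\emph{Case 1: $\pi_{vw}=\omega<\infty$.} Since $g_{vw}\le(\rho_v+\rho_w)/2$ and $\nu$ has uniform marginals, the $\nu$-average of $g_{vw}(\omega)$ is at most $1$. Also $\E|U_\infty|\le|V|/\Gamma$. So this case contributes at most $\Prb[\omega<\infty]\le1/(\gamma\Gamma)$.

\emph{Case 2: $\pi_{vw}<\omega$ and $g_{vw}(\pi_{vw})\le\Gamma$.} One of $\sigma_v,\sigma_w,\tau_{vw}$ is finite. Each of the first two is finite with probability at most $1/(M\Gamma)$. By Claim~\ref{cl:few}, $\E_\nu\Prb[\tau_{vw}<\infty]\le\alpha/\xi^2$. So this case contributes at most $2/M+\Gamma\alpha/\xi^2$.

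\emph{Case 3: $\pi_{vw}<\omega$ and $g_{vw}(\pi_{vw})>\Gamma$.} Let $U=U_{\omega-1}$, or $U=U_\infty$ if $\omega=\infty$. Then $|U|\le\gamma|V|$, and both $v$ and $w$ lie in $U$. Put $y_v=\max_{j\le\sigma_v}\rho_v(j)$, so that $g_{vw}(\pi_{vw})\le\min\{y_v,y_w\}$. Apply sparsity to each set $\{v\in U:y_v>x\}$ and integrate over $x\ge0$. On every play, this gives
\[
\E_\nu\bigl[\min\{y_v,y_w\}\,\one_{v,w\in U}\bigr]\le\frac{\eta}{|V|}\sum_{v\in V}y_v\one_{v\in U}.
\]
If $\sigma_v=\infty$ then $y_v\le M\Gamma$, and otherwise $y_v=\rho_v(\sigma_v)$. Hence
\[
\E[y_v\one_{v\in U}]\le M\Gamma\cdot\Prb[v\in U_\infty]+\E[\rho_v(\sigma_v)\one_{\sigma_v<\infty}]\le M+1 .
\]
So this case contributes at most $\eta(M+1)$.
\end{proof}

Each of the four terms in Claim~\ref{cl:overlap} equals $\zeta/6$, and so does $2\xi$. The lemma now follows from Claim~\ref{cl:splice}.
\end{proof}

\subsection{The Optimal Separation}

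\begin{proof}[Proof of Theorem~\ref{thm:dsic}]
Let $\zeta=1/2-\eps-\delta$, and take $\eta$ from Lemma~\ref{lem:twofaced}. Put $\gamma=\eta/2$ and take the corresponding $\alpha$. Let $d$ be a power of two with $2/\sqrt d\le\eta/2$.

Marcus, Spielman and Srivastava~\cite{MSS15} construct, by repeated $2$-lifts of $K_{d,d}$, a $d$-regular bipartite graph on $2^j\cdot 2d$ vertices for every $j\ge0$ whose second largest eigenvalue is at most $2\sqrt{d-1}$. Let $G$ be such a graph on $K=2^{c-1}$ vertices, with adjacency matrix $A$. Let $\nu$ be uniform on its edges. If $|W|\le\gamma K$, then
\[
\Prb_\nu[v,w\in W]=\frac{\one_W^{\top}A\one_W}{dK}\le\frac{|W|}{K}\Bigl(\frac{|W|}{K}+\frac2{\sqrt d}\Bigr)\le\eta\frac{|W|}K .
\]
So $\nu$ is $(\gamma,\eta)$-sparse.

The seed is a uniformly random subset of $V$. Bob's type has $b_v=1$ exactly when $v$ is in the seed and none of its neighbors is. This is an independent set, and he plays truthfully for it. The event $E_v=\{b_v=1\}$ has probability $q=2^{-d-1}$. Greedily color $V$ with $\chi=d^2+1$ colors so that vertices of one color are at distance at least $3$. Their closed neighborhoods are disjoint, so their events are mutually independent.

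Suppose that a $\delta$-DSIC mechanism computes $f_G$ with error $\eps$ and expected cost at most $\alpha qK/\chi$. For every $v$, the distribution $D(v,\beta^{E_v})$ gives $(v,1)$ probability at least $1-\eps$. By Lemma~\ref{lem:twofaced}, there are an edge $(v,w)\in L\times R$ and a strategy $s$ with
\[
\Prb_{D(v,s)}[(v,1)]+\Prb_{D(w,s)}[(w,1)]\ \ge\ 2-2\eps-\zeta\ >\ 1+2\delta .
\]
On the other hand, $u_v-u_w$ takes values in $[0,1]$. It is $0$ at $(v,1)$ and $1$ at $(w,1)$. Lemma~\ref{lem:wmon} therefore gives
\[
1-\Prb_{D(v,s)}[(v,1)]\ \ge\ \Prb_{D(w,s)}[(w,1)]-2\delta ,
\]
a contradiction. So the expected cost exceeds $\alpha qK/\chi=\Omega(2^c)$.
\end{proof}

\paragraph{Discussion.}
The condition $\eps+\delta<1/2$ is sharp for $f_G$. Suppose $\eps+\delta=1/2$. Run the $c$-bit protocol, but with probability $\eps$ replace Bob's answer by $0$. Pay Alice $\delta$ if she names a vertex of $L$. A type in $L$ gets at least $1/2$ from the truth and at most $1-\eps=1/2+\delta$ from a lie. A type in $R$ gains at most $\delta$ from a lie. So this mechanism is $\delta$-DSIC with error $\eps$.

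Alice's indifference is not essential. Give each type a bonus of $1/4$ for the two outcomes at her own vertex. Truthful reporting is then strictly optimal against a truthful Bob. Any DSIC mechanism for the new utilities is $\tfrac14$-DSIC for the old ones, so it still needs $\Omega(2^c)$ bits.

\subsection{Extension to Combinatorial Auctions}

An outcome is now a pair of disjoint bundles of $m$ items. Its welfare is the sum of the two bidders' values, and $\OPT$ is the largest possible welfare.

\begin{theorem}\label{thm:auction}
Fix $0\le\eps<1/31$. There is a set $Q$ of three positive rationals such that the following holds when Alice is additive with item values in $Q$ and Bob's valuation is a matroid rank function. A deterministic EPIC mechanism maximizes welfare with $O(m)$ bits. However, any mechanism that is DSIC in expectation and has expected welfare at least $(1-\eps)\OPT$ on every input has expected cost $2^{\Omega(m)}$.
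\end{theorem}

\begin{proof}
For the EPIC mechanism, Alice reports her item values. Bob then reports an optimal allocation and his value for his bundle. Each bidder is paid the other's reported value for the other's bundle. Against a truthful opponent, each bidder's utility equals the welfare, which truthful play maximizes.

For the lower bound, fix a rational $\theta\in(0,1/100)$, small enough in terms of $\eps$, and let $m$ be large. The notation $O(\theta)$ hides absolute constants. Let $Q=\{\frac12-\theta,\frac12+\theta,1\}$.

\paragraph{Alice's types.}
For each $S\subseteq[m]$ there are two types $(S,-)\in L$ and $(S,+)\in R$. Type $(S,\pm)$ values each item of $S$ at $\frac12\pm\theta$ and every other item at $1$. Let $\nu$ be the law of $((S,-),(S',+))$, where $S$ is uniform and $S'$ is obtained by flipping the membership of each item independently with probability $\theta^2$.

By two-function hypercontractivity~\cite[Section 10.1]{OD14}, any families $W_-,W_+\subseteq2^{[m]}$ of densities $\lambda_-,\lambda_+$ satisfy
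\[
\Prb[S\in W_-,\ S'\in W_+]\le(\lambda_-\lambda_+)^{1/(2-2\theta^2)} .
\]
The right side is at most $\lambda^{1+\theta^2}$, where $\lambda=(\lambda_-+\lambda_+)/2$. Thus $\nu$ is $(\eta^{1/\theta^2},\eta)$-sparse for every $\eta\in(0,1)$.

\paragraph{Bob's types.}
Let $r=\lfloor m/2\rfloor$ and $\ell=\lceil(\frac38+\theta)m\rceil$. Call two sets \emph{far} if they share at most $(\frac14+\theta)m$ items. For a family $\mathcal B$ of pairwise far sets, declare $I$ independent if
\[
|I|\le r\qquad\text{and}\qquad |I\cap A|\le\ell\ \text{ for all }A\in\mathcal B .
\]
This is an elementary split matroid~\cite{BKSYY23}. To check the exchange axiom, let $I,J$ be independent with $|I|<|J|$. At most one $A\in\mathcal B$ has $|I\cap A|=\ell$, because two such sets would force $|I|\ge2\ell-(\frac14+\theta)m\ge r$. If there is no such $A$, any element of $J\setminus I$ extends $I$. Otherwise $|J\setminus A|\ge|J|-\ell>|I\setminus A|$, and any element of $J\setminus(A\cup I)$ extends $I$.

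In this matroid, $\rk(S)=\min\{|S|,\ell\}$ if $S\in\mathcal B$. If instead $S$ is far from every member of $\mathcal B$, then $\rk(S)=\min\{|S|,r\}$.

Let $N=e^{\theta^2m/2}$. The seed is a family $\mathcal B$ that contains each subset of $[m]$ independently with probability $q=N2^{-m}$. If its members are pairwise far, Bob plays truthfully for the matroid above. Otherwise he plays truthfully for the free matroid. Let $E_{(S,-)}$ be the event $S\in\mathcal B$, and let $E_{(S,+)}$ be the certain event. These events are mutually independent.

By Hoeffding's inequality, two independent uniform sets fail to be far with probability at most $e^{-2\theta^2m}$. For uniform $S$, the expected number of pairs of distinct sets in $\mathcal B\cup\{S\}$ that are not far is therefore at most $(N^2+N)e^{-2\theta^2m}=o(1)$. This holds whether or not we condition on $S\in\mathcal B$. Without that conditioning, $S\in\mathcal B$ has probability $o(1)$. Also $|S|$ is within $\theta m$ of $m/2$ with probability $1-o(1)$. So, with probability $1-o(1)$,
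\begin{equation}\label{eq:deficit}
\frac{|S|-\rk(S)}m=
\begin{cases}
\frac18+O(\theta)&\text{given }E_{(S,-)},\\
O(\theta)&\text{given }E_{(S,+)}.
\end{cases}
\end{equation}

\paragraph{What approximation requires.}
For a type $v=(S,\pm)$, let $p=\frac12\pm\theta$. Let $k_v=|X\cap S|/m$, where $X$ is Alice's bundle, and let $k^*=(|S|-\rk(S))/m$. The items outside $S$ contribute at most $1$ each to the welfare. So the welfare is at most
\[
m-|S|+p\,mk_v+\min\{|S|-mk_v,\ \rk(S)\}.
\]
This bound is largest at $k_v=k^*$. It is attained there by giving Bob a maximal independent subset of $S$ and Alice the rest. Thus $\OPT=m(1-(1-p)k^*)$, and every allocation falls short of $\OPT$ by at least $(\frac12-\theta)m|k_v-k^*|$.

In the two cases of \eqref{eq:deficit}, $\OPT/m$ is $\frac{15}{16}+O(\theta)$ and at most $1$, respectively. The approximation guarantee now gives, on average over $(v,w)\sim\nu$,
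\begin{equation}\label{eq:approx}
\E_{D(v,\beta^{E_v})}[k_v]\ \ge\ \frac18-\frac{15}{8}\eps-O(\theta),\qquad
\E_{D(w,\beta^{E_w})}[k_w]\ \le\ 2\eps+O(\theta).
\end{equation}

\paragraph{What dominance requires.}
Let $v=(S,-)$ and $w=(S',+)$. Then
\[
u_w-u_v=(\tfrac12+\theta)|X\cap S|-(\tfrac12-\theta)|X\cap S'| .
\]
This is at least $2\theta mk_v-|S\triangle S'|$ and at most $2\theta mk_w+|S\triangle S'|$. By Lemma~\ref{lem:wmon}, every strategy $s$ of Bob satisfies
\begin{equation}\label{eq:dom}
\E_{D(v,s)}[k_v]\ \le\ \E_{D(w,s)}[k_w]+\frac{|S\triangle S'|}{\theta m}.
\end{equation}
The last term has mean $\theta$ under $\nu$.

Apply Lemma~\ref{lem:twofaced} with $\zeta=\theta$, $\gamma=\eta^{1/\theta^2}$ and $\chi=1$. Suppose the expected cost is at most $\alpha q|V|=2\alpha N$. Use $s=s_{vw}$ in \eqref{eq:dom} and average over $\nu$. Since $k_v,k_w\in[0,1]$, the lemma and \eqref{eq:approx} give
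\[
\frac18-\frac{15}8\eps\ \le\ 2\eps+O(\theta).
\]
As $\eps<1/31$, this is false for small enough $\theta$. The expected cost therefore exceeds $2\alpha N=2^{\Omega(m)}$.
\end{proof}

\subsection{The Joint Range of the Three Measures}

\begin{corollary}\label{cor:range}
For all positive integers $c_1\le c_2\le c_3\le2^{c_1}$ there is a two-player function $f$ with
\[
CC(f)=c_1+O(1),\qquad \CCE(f)=\Theta(c_2),\qquad \CCD(f)=\Theta(c_3),
\]
where the constants are absolute.
\end{corollary}
\begin{proof}
We combine three environments, in each of which Bob values every outcome at $0$.
\begin{enumerate}
\item Alice has $2^{c_1}$ types, all with zero values, and the outcome is her type.
\item The environment of~\cite[Theorem 3.1]{RSTWZ21} with parameter $c_2$. Here Alice has $4c_2$ types and Bob holds $c_2$ bits. Given her type, one of his bits determines the outcome. The function is implementable and has $\CCE=\Omega(c_2)$. We replace its infinitely negative values by sufficiently negative reals, which preserves both facts.
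\item The environment of Theorem~\ref{thm:dsic} for $\eps=\delta=0$, with $K=\Theta(c_3)$ vertices.
\end{enumerate}
Alice's type is a type from any one of the three, and Bob holds a type for each. The function $f$ follows the environment of Alice's type. She values all outcomes of the other two environments at one common, very negative number, so $f$ is implementable.

Alice's type takes $c_1+O(1)$ bits to describe. One more bit from Bob determines $f$. His $c_2$ bits from the second environment then determine the transfers. Simultaneous revelation of both types is DSIC and costs $O(c_3)$. This proves the three upper bounds.

For the lower bounds, restrict Alice to the first, second and third environment, respectively. The proof of Theorem~\ref{thm:dsic} is unaffected by the additional outcomes, because $u_v-u_w$ vanishes on them.
\end{proof}

\end{document}
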